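\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eone}{\mathbf{e}_1}
\newcommand{\wl}{\omega_{L}}
\newcommand{\pl}{\psi_{L}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Xp}{\mathcal{X}_{\mathrm{odd},+}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spn}{span}
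\newcommand{\cmt}[1]{\par\medskip\noindent\textit{#1}\par\nopagebreak\smallskip}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}

\title[Stability of the Lamb--Chaplygin dipole]{On the stability of the Lamb--Chaplygin dipole via Poincar\'e's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Song and Zhou proved two stability theorems for the Lamb--Chaplygin dipole of the 2D Euler equation: spectral stability without symmetry or sign conditions, and quantitative orbital stability for odd vorticities that are non-negative in the upper half-plane. We give short proofs of both. They rest on one energy--enstrophy inequality, which is Poincar\'e's inequality on the disk applied to the complex velocity of each angular mode. The first proof needs no index count and no diagonalization of the Hamiltonian. The second needs no compactness argument and only one modulation parameter, and it shows that the amplitude of the dipole can be taken constant in time.
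\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Euler equation and the dipole}
The vorticity of an ideal incompressible fluid in the plane obeys
\begin{equation}\label{euler}
\pa_t\omega+u[\omega]\cdot\na\omega=0,\qquad u[\omega]:=\na^\perp\Delta^{-1}\omega,
\end{equation}
with $\na^\perp=(-\pa_2,\pa_1)$ and $\Delta^{-1}$ the convolution with $\frac1{2\pi}\log|x|$. We shall use three conserved quantities, namely the kinetic energy, the enstrophy and the impulse:
\[
E[\omega]=\frac14\int_{\RR^2}|u[\omega]|^2,\qquad
K[\omega]=\frac12\int_{\RR^2}\omega^2,\qquad
I[\omega]=\frac12\int_{\RR^2}x_2\omega .
\]

Let $B$ be the unit disk and let $j_n$ be the first positive zero of the Bessel function $J_n$, so that $j_0<j_1<j_2<\cdots$. Put $c:=j_1$ and, in polar coordinates,
\[
\Psi:=\begin{cases}
\dfrac{2J_1(cr)}{cJ_0(c)}\sin\theta,& r<1,\\[2mm]
(r-r^{-1})\sin\theta,& r\ge1 .
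\end{cases}
\]
This function vanishes on $\pa B$, and its gradient is bounded and Lipschitz. The \emph{Lamb--Chaplygin dipole} is the traveling wave $\wl(x-t\eone)$ with profile $\wl:=\Delta\Psi=-c^2\one_B\Psi$. Its stream function is $\pl:=\Delta^{-1}\wl=\Psi-x_2$, and $I[\wl]=\pi$. These formulas give
\begin{equation}\label{relation}
\wl+c^2\pl=c^2(\rho-x_2),\qquad\text{where}\quad \rho:=\one_{B^c}\Psi=x_2\,(1-r^{-2})_+ .
\end{equation}

\subsection{Background on the stability problem}
The dipole was found by Chaplygin and by Lamb; see \cite{MvH} for its history. Burton \cite{Burton} characterized it as an energy maximizer. Abe and Choi \cite{AC} proved its orbital stability among integrable vorticities that are odd in $x_2$ and non-negative for $x_2>0$, and Abe, Choi and Jeong \cite{ACJ} dropped the integrability. These proofs are variational and give no rate. For the truncated dipole in a disk, see \cite{Wang,WW}.

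The two theorems reproved here are due to Li, Song and Zhou \cite{LSZ}, and several works have followed theirs. Numero and Ventura \cite{NV} gave another proof of spectral stability, for the operator reduced to the disk, and obtained polynomial bounds for the linearized flow. Abe, Jeong, Qin and Zhan \cite[Theorem 3.13]{AJQZ} proved coercivity of the second variation in the half-disk under symmetry and zero impulse, by splitting off its negative eigenfunction. Min \cite{Min} used the coercivity estimate of \cite{LSZ} to study colliding dipoles. Abe, Choi, Jeong and Qin \cite{ACJQ} obtained nonlinear stability without the sign condition, for odd, bounded and suitably localized data.

\subsection{Main results}

\subsubsection{Spectral stability}
Linearizing \eqref{euler} at the dipole in the moving frame gives $\pa_th+\cL h=0$, where
\begin{equation}\label{Ldef}
\cL h=b\cdot\na h+u[h]\cdot\na\wl,\qquad b:=u[\wl]-\eone=\na^\perp\Psi .
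\end{equation}
We consider $\cL$ on complex $L^2(\RR^2)$ with its maximal domain.\footnote{The Biot--Savart integral may diverge for $h\in L^2$, so membership in the domain presupposes that $u[h]$ has a meaning. We use only that $u[h]$ is a divergence-free field with curl $h$, hence locally in $L^2$, and that it is given by the integral whenever the latter converges absolutely almost everywhere.} For $\gamma>0$, we write $\cL_\gamma$ for the maximal realization of \eqref{Ldef} on
\[
X_\gamma:=\{h:\ (1+|x|^2)^{\gamma/2}h\in L^2(\RR^2)\}.
\]

\begin{theorem}[Spectral stability]\label{thm1}
\leavevmode
\begin{enumerate}
\item[(i)] Every eigenvalue of $\cL$ on $L^2(\RR^2)$ lies in $i\RR$.
\item[(ii)] For every $\gamma>0$, the spectrum of $\cL_\gamma$ is contained in $i\RR$.
\end{enumerate}
\end{theorem}

\noindent\textit{Comments on Theorem \ref{thm1}.}

\cmt{1. Comparison with earlier proofs.}
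The proofs in \cite{LSZ} and \cite{NV} both compute the eigenfunctions of the Hamiltonian on the disk, and then show that the generalized eigenvectors produced by the symmetries use up its negative directions. In \cite{LSZ} the count is made with the index formula of Lin and Zeng \cite{LZ}. We need neither step. An unstable mode has zero mass and zero first moments, and on such functions the Hamiltonian is non-negative by Poincar\'e's inequality (Lemma \ref{key}).

\cmt{2. Origin of the ingredients.}
The localization of unstable modes to $B$, the Hamiltonian factorization, and the passage from (i) to (ii) by the Fredholm alternative are from \cite{LSZ}. It is classical that the Hamiltonian vanishes on an unstable mode. Looking for an invariant subspace on which it has a sign is also a standard idea; in \cite{NV} positivity is proved on the range of the square of the reduced operator. The constants in Lemma \ref{key} are known as eigenvalues of the logarithmic potential \cite{AKL} and of the buckling problem on the disk. Its proof adapts Payne's device \cite{Payne} of using first derivatives as test functions for the Dirichlet Laplacian.

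\subsubsection{Quantitative orbital stability}
Let $Y$ be the space of real functions on $\RR^2$ that are odd in $x_2$ and have finite norm $\|h\|_Y:=\|h\|_{L^2}+\|x_2h\|_{L^1}$. The velocity and the energy are well defined on $Y$; see Section \ref{sec31}. Set
\[
\Xp:=\{\omega\in Y:\ x_2\omega\ge0\},\qquad
\dd[h]:=\|\rho h\|_{L^1}+\|h\|_{L^2}^2 .
\]

\begin{definition}[Admissible solution, \cite{LSZ}]
An admissible solution is a map $\omega\in C([0,\infty);Y)$ with values in $\Xp$ which solves $\pa_t\omega+\operatorname{div}(\omega\,u[\omega])=0$ in distributions and conserves $E$, $K$ and $I$.
\end{definition}

\begin{theorem}[Quantitative orbital stability]\label{thm2}
There are constants $\delta_1,C_{\rm stab},C_1,C_2>0$ with the following property. Let $\omega$ be an admissible solution whose initial value $\omega_0$ satisfies $\dd[\omega_0-\wl]\le\delta_1$, and put $\alpha:=I[\omega_0]/\pi-1$. Then there is $\beta\in C^1([0,\infty))$ with $\beta(0)=0$ such that, for all $t\ge0$,
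\begin{gather}
\dd\big[\omega(t,\cdot+\beta(t)\eone)-(1+\alpha)\wl\big]\le C_{\rm stab}\,\dd[\omega_0-\wl],\label{stab}\\
|\alpha|\le C_1\,\dd[\omega_0-\wl]^{1/2},\qquad |\beta'(t)-1|\le C_2\,\dd[\omega_0-\wl]^{1/2}.\label{param}
\end{gather}
\end{theorem}

\noindent\textit{Comments on Theorem \ref{thm2}.}

\cmt{1. Relation to the original statement.}
In \cite{LSZ} the amplitude $\alpha$ depends on time, and $|\alpha'|$ obeys the same bound as $|\beta'-1|$. Here $\alpha'=0$. In \eqref{stab} the weight $\rho$ is centered on the dipole. The statement in \cite{LSZ} places the translation on $\wl$, but the quantity estimated in its proof is the one in \eqref{stab}. This is the necessary reading, since the estimate is false if the weight stays at the origin (Remark \ref{frame}).

\cmt{2. What is kept and what is removed.}
The strategy is the energy method of Arnold \cite{Arnold} and Weinstein \cite{Weinstein}. From \cite{LSZ} we take the distance $\dd$ and the observation that the first variation has a good sign outside $B$. A regular test function is used to locate the dipole in \cite{LSZ} and, before that, in \cite{JYZ}. The simplifications are the following.

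\smallskip
\noindent(1) We locate the dipole by the moment $x_1x_2$ instead of the kernel element $\pa_1\wl$. Interior coercivity is then a second case of Lemma \ref{key}. This replaces the spectral analysis, the constrained minimization and the smoothing of the orthogonality conditions in \cite{LSZ}. The exterior is handled by the triangle inequality.

\smallskip
\noindent(2) We fix the amplitude once, by the impulse. The Lyapunov functional then needs no correction term.

\smallskip
\noindent(3) We define $\beta$ by a scalar differential equation, which gives its existence, regularity and speed together.

\subsection{Structure of the paper}
Section \ref{sec2} proves the inequality on the disk and then Theorem \ref{thm1}. Section \ref{sec3} extends the inequality to the plane and then proves Theorem \ref{thm2}; from Section \ref{sec2} it uses only Lemma \ref{key}. The proofs rely on textbook results only.

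\subsection{Notations}
We write $(f,g)=\int_{\RR^2}f\overline g$, and $\|\cdot\|$, $\|\cdot\|_1$ for the norms of $L^2(\RR^2)$, $L^1(\RR^2)$. Functions on $B$ are extended by zero. We put $z=x_1+ix_2$, and say that a function $R(r)e^{im\theta}$ has \emph{frequency} $m$. Constants $C$ may change from line to line, but do not depend on the functions being estimated.

\section{Spectral stability of the dipole}\label{sec2}

\subsection{An energy--enstrophy inequality on the disk}
The lowest Dirichlet eigenvalue of $-\Delta$ on $B$ at frequency $n\ge0$ is $j_n^2$. In other words,
\begin{equation}\label{poincare}
\|\na v\|\ge j_n\|v\|\qquad\text{for all $v\in H^1_0(B)$ of frequency $n$.}
\end{equation}
Define $Gf:=-\one_B\Delta^{-1}f$ for $f\in L^2(B)$. The kernel of $G$ is real, symmetric and square integrable, so $G$ is bounded and self-adjoint on $L^2(B)$.

\begin{lemma}[Energy--enstrophy inequality]\label{key}
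Let $f\in L^2(B)$.
\begin{enumerate}
\item[(a)] If $f$ is orthogonal to $1$, $x_1$ and $x_2$, then $(Gf,f)\le j_1^{-2}\|f\|^2$.
\item[(b)] If $f$ is odd in $x_2$ and orthogonal to $x_2$ and $x_1x_2$, then $(Gf,f)\le j_2^{-2}\|f\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f=\sum_{m\in\mathbb Z}f_m$ with $f_m$ of frequency $m$. Since $G$ commutes with rotations, it suffices to prove the bounds for each $f_m$. By complex conjugation, which preserves the hypotheses, we may assume $m\ge0$.

The function $\phi:=\Delta^{-1}f_m\in H^2_{\rm loc}(\RR^2)$ has frequency $m$. Expanding $\log|z-w|=\log|z|-\re\sum_{k\ge1}k^{-1}(w/z)^k$, we find that for $|z|>1$
\[
\phi=\frac{(f,1)}{2\pi}\log|z|\quad\text{if }m=0,\qquad
\phi=-\frac{(f,z^m)}{4\pi m}\,\overline z^{\,-m}\quad\text{if }m\ge1 .
\]
The operators $\pa_\pm:=\pa_1\pm i\pa_2$ shift the frequency by $\pm1$, and $\pa_-\overline z=0$. We therefore have two ways of producing a function $v$ that vanishes outside $B$:
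\begin{align}
v&:=\pa_-\phi,\quad\text{of frequency }n=m-1,&&\text{if }m\ge1;\label{down}\\
v&:=\pa_+\phi,\quad\text{of frequency }n=m+1,&&\text{if }(f,z^m)=0.\label{up}
\end{align}
In either case $v=\pa_\mp\phi\in H^1_0(B)$ and $\pa_\pm v=\Delta\phi=f_m$. By Plancherel's theorem $\|f_m\|=\|\na v\|$. Integration by parts and \eqref{poincare} give
\[
(Gf_m,f_m)=-(\phi,\pa_\pm v)=\|v\|^2\le j_n^{-2}\|f_m\|^2 .
\]

For (a), use \eqref{up} when $m=0,1$ and \eqref{down} when $m\ge2$. Then always $n\ge1$. For (b), oddness gives $f_0=0$ and $f\perp x_1,\ x_1^2-x_2^2$, so that $(f,z)=(f,z^2)=0$. Use \eqref{up} when $m=1,2$ and \eqref{down} when $m\ge3$. Then always $n\ge2$.
\end{proof}

\subsection{Hamiltonian form of the linearized operator}
The field $b$ is bounded, Lipschitz and divergence free, so composition with its flow is a strongly continuous unitary group on $L^2(\RR^2)$. Let $T$ be the skew-adjoint generator. It equals $b\cdot\na$ on $H^1(\RR^2)$, which is dense and invariant under the group, hence a core. Therefore $\Dom T=\Dom T^*$ is the maximal domain of $b\cdot\na$.

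Since $\Psi=0$ on $\pa B$, the field $b$ is tangent to $\pa B$ and its flow preserves $B$. Thus multiplication by $\one_B$ commutes with $T$. In particular, for $g\in H^1(B)$ we have $\one_Bg\in\Dom T$ and $T(\one_Bg)=\one_B\,b\cdot\na g$.

From $\na^\perp\wl=-c^2\one_Bb$ we obtain
\begin{equation}\label{split}
\cL=T+\cK,\qquad \cK h:=c^2\one_B\,b\cdot\na\Delta^{-1}h .
\end{equation}
For $h\in L^2(B)$ this reads $\cL h=TAh$, with the self-adjoint operator $A:=1-c^2G$ on $L^2(B)$.

Let $\cP\subset L^2(B)$ be the space of affine functions, and let $p=(p_0+q\cdot x)\one_B\in\cP$. Then $Tp=-c^{-2}q\cdot\na^\perp\wl$. Differentiating \eqref{relation} inside $B$, where $\rho=0$, we get
\begin{equation}\label{affine}
ATp=-c^{-2}\one_B\,q\cdot\na^\perp(\wl+c^2\pl)=-q_1\one_B,\qquad\text{and hence}\qquad TATp=0 .
\end{equation}

\subsection{Mode stability in $L^2(\RR^2)$}

\begin{proof}[Proof of Theorem \ref{thm1} (i)]
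Suppose that $\cL h=\lambda h$ with $h\in L^2(\RR^2)$ and $\re\lambda\ne0$. Since $\cK h\in L^2(B)$, we have $h\in\Dom T$ and $T(\one_{B^c}h)=\lambda\one_{B^c}h$. As $T$ is skew-adjoint, $\one_{B^c}h=0$. Thus $h\in L^2(B)$ and
\[
TAh=\lambda h .
\]

Pairing this equation with $p\in\cP$ and using \eqref{affine}, we find
\[
\lambda(h,p)=-(h,ATp)=\overline{q_1}\,(h,\one_B).
\]
The choice $p=\one_B$ gives $(h,\one_B)=0$, and it follows that $h\in\cP^\perp$. Pairing the equation with $Ah$ gives $\lambda(h,Ah)=(TAh,Ah)\in i\RR$. Since $(h,Ah)$ is real, it must vanish.

By Lemma \ref{key} (a), the form $(A\cdot,\cdot)$ is non-negative on $\cP^\perp$. The Cauchy--Schwarz inequality for this form now yields $(Ah,g)=0$ for all $g\in\cP^\perp$, that is, $Ah\in\cP$. By \eqref{affine} again, $\lambda^2h=TAT(Ah)=0$. Hence $h=0$.
\end{proof}

\subsection{Spectral stability in the weighted spaces $X_\gamma$}

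\begin{proof}[Proof of Theorem \ref{thm1} (ii)]
Let $\re\lambda\ne0$, and let $T_\gamma$ be the maximal realization of $b\cdot\na$ on $X_\gamma$. For $R>0$, multiplication by $w:=(R^2+|x|^2)^{\gamma/2}$ is an isomorphism of $X_\gamma$ onto $L^2$, and it conjugates $T_\gamma$ to $T-b\cdot\na\log w$. We have
\[
|b\cdot\na\log w|\le\gamma R^{-1}\|b\|_{L^\infty},\qquad \|(T-\lambda)^{-1}\|_{L^2\to L^2}\le|\re\lambda|^{-1}.
\]
Taking $R$ large, we see from a Neumann series that $T_\gamma-\lambda$ has a bounded inverse.

By H\"older's inequality, $X_\gamma$ embeds in $L^p$ for some $p\in(1,2)$. The operator $\na\Delta^{-1}$ maps $L^p$ to $L^{2p/(2-p)}$ by the Hardy--Littlewood--Sobolev inequality, and $\na^2\Delta^{-1}$ is bounded on $L^2$. So $\na\Delta^{-1}:X_\gamma\to H^1(B)$ is bounded, and $\cK$ is compact on $X_\gamma$ by Rellich's theorem. In particular $\Dom\cL_\gamma=\Dom T_\gamma$, and
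\[
\cL_\gamma-\lambda=\big(1+\cK(T_\gamma-\lambda)^{-1}\big)(T_\gamma-\lambda).
\]
The left side is injective by part (i). Hence the first factor on the right is injective, and it is invertible by the Fredholm alternative. Thus $\lambda\notin\sigma(\cL_\gamma)$.
\end{proof}

\section{Quantitative orbital stability of the dipole}\label{sec3}

Our Lyapunov functional is built from the conserved quadratic form
\[
Q(h):=\|h\|^2-c^2\|u[h]\|^2=2K[h]-4c^2E[h].
\]

\subsection{Estimates for odd vorticities}\label{sec31}
We need the energy inequality of \cite{AJY,ACJ}, but not its sharp constant, and in this form it has a short proof. If $h\in Y$ has compact support, oddness and $|\sin(x_2\xi_2)|\le|x_2||\xi|$ show that its unitary Fourier transform satisfies $|\widehat h(\xi)|\le(2\pi)^{-1}|\xi|\,\|x_2h\|_1$. Splitting the integral at $|\xi|=R$,
\[
\|u[h]\|^2=\int_{\RR^2}|\xi|^{-2}|\widehat h(\xi)|^2\,d\xi\le R^2\|x_2h\|_1^2+R^{-2}\|h\|^2 .
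\]
Optimizing in $R$ gives
\begin{equation}\label{energy}
\|u[h]\|^2\le2\,\|x_2h\|_1\|h\| .
\end{equation}
By density, $h\mapsto u[h]$ is a bounded map from $Y$ to $L^2$, and \eqref{energy} holds on all of $Y$.

The identity $(u[\wl],u[h])=-(\pl,h)$ also extends to $Y$ by density, because $|\pl|\le C|x_2|$. With \eqref{relation}, it shows that for $a\in\RR$ and $h\in Y$,
\begin{equation}\label{expand}
Q(a\wl+h)=a^2Q(\wl)+2ac^2\int_{\RR^2}\rho h+Q(h)\qquad\text{if }I[h]=0 .
\end{equation}

Finally, let $0<\eta\le1$. For $r\ge1+\eta$ we have $|x_2|\le2\eta^{-1}|\rho|$. Using the Cauchy--Schwarz inequality on the annulus $1<r<1+\eta$, we obtain
\begin{equation}\label{tail}
\|x_2\one_{B^c}h\|_1\le C\eta^{1/2}\|h\|+2\eta^{-1}\|\rho h\|_1 .
\end{equation}
The choice $\eta=1$, together with $\|x_2\one_Bh\|_1\le C\|h\|$, gives
\begin{equation}\label{Yd}
\|h\|_Y\le C\,\dd[h]^{1/2}\qquad\text{if }\dd[h]\le1 .
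\end{equation}

\subsection{Coercivity of $Q$}
Fix a smooth, radial, compactly supported function $\chi$ equal to $1$ on $B$, and set $W:=\chi\,x_1x_2$.

\begin{proposition}[Coercivity of $Q$]\label{coer}
There are $\kappa,C_0>0$ such that every $h\in Y$ with $I[h]=0$ satisfies
\[
Q(h)\ge\kappa\|h\|^2-C_0\|\rho h\|_1^2-C_0(h,W)^2 .
\]
\end{proposition}

\begin{proof}
Write $h=f+p+g$, where $g:=\one_{B^c}h$ and $p$ is the orthogonal projection of $\one_Bh$ onto $\spn\{x_2\one_B,\,x_1x_2\one_B\}$. Put $\mu:=\|x_2g\|_1$. The two moments that determine $p$ are
\[
\int_Bx_2h=-(g,x_2),\qquad\int_Bx_1x_2h=(h,W)-(g,W).
\]
Since $|W|\le C|x_2|$, it follows that $\|p\|_Y\le C\mu+C|(h,W)|$.

The function $f\in L^2(B)$ satisfies the hypotheses of Lemma \ref{key} (b), and $\|f\|\le\|h\|$. As $f$ has mean zero, $\|u[f]\|^2=(Gf,f)\le j_2^{-2}\|h\|^2$. Applying \eqref{energy} to $g$ and $p$, we get
\[
\|u[h]\|\le j_2^{-1}\|h\|+(2\mu\|h\|)^{1/2}+C\mu+C|(h,W)| .
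\]

Because $c=j_1<j_2$, we can fix $\sigma>0$ with $\vartheta:=c\,(j_2^{-1}+2\sigma)<1$. We have $(2\mu\|h\|)^{1/2}\le\sigma\|h\|+\sigma^{-1}\mu$. By \eqref{tail} with a small fixed $\eta$, we also have $(C+\sigma^{-1})\mu\le\sigma\|h\|+C'\|\rho h\|_1$. Therefore
\[
c\,\|u[h]\|\le\vartheta\|h\|+C\big(\|\rho h\|_1+|(h,W)|\big).
\]
Squaring and using Young's inequality proves the claim with $\kappa=(1-\vartheta^2)/2$.
\end{proof}

\subsection{Modulation}

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $\ep:=\dd[\omega_0-\wl]^{1/2}$ and $a:=1+\alpha$. By \eqref{Yd},
\[
|\alpha|=\pi^{-1}|I[\omega_0-\wl]|\le C_1\ep ,
\]
and we take $\delta_1\le1$ so small that $|\alpha|\le\frac12$. For $t\ge0$ and $s\in\RR$, set
\[
w(t,s):=\omega(t,\cdot+s\eone),\qquad h(t,s):=w(t,s)-a\wl,\qquad M(t,s):=(h(t,s),W).
\]
The maps $w$ and $h$ are continuous with values in $Y$, and $\dd$ is continuous on $Y$. Hence
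\[
U:=\{(t,s)\in[0,\infty)\times\RR:\ \dd[h(t,s)]<\delta\}
\]
is relatively open. Here $\delta\in(0,1]$ is a small absolute constant, and the constants $C$ below do not depend on it.

\step{Step 1. The Lyapunov estimate.}
By the choice of $a$ and the conservation of impulse, $I[h(t,s)]=0$. Since $\rho\wl=0$, the sign condition gives $\rho h=\rho w\ge0$. So \eqref{expand} and the conservation of $Q$ show that
\[
H:=Q(h)+2ac^2\|\rho h\|_1=Q(\omega_0)-a^2Q(\wl)
\]
does not depend on $(t,s)$. At $(0,0)$ we have $h=(\omega_0-\wl)-\alpha\wl$, whence $\|h\|\le C\ep$ and $\|\rho h\|_1\le\ep^2$. Consequently
\begin{equation}\label{initial}
\dd[h(0,0)]\le C\ep^2,\qquad H\le C\ep^2,\qquad|M(0,0)|\le C\ep .
\end{equation}
At every $(t,s)$, Proposition \ref{coer} and $2a\ge1$ give
\[
\kappa\|h\|^2+\big(c^2-C_0\|\rho h\|_1\big)\|\rho h\|_1\le H+C_0M^2 .
\]
We require $C_0\delta\le c^2/2$. Then, for an absolute constant $C_{\rm stab}$,
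\begin{equation}\label{trap}
(t,s)\in U\ \text{ and }\ M(t,s)=M(0,0)\quad\Longrightarrow\quad\dd[h(t,s)]\le C_{\rm stab}\,\ep^2 .
\end{equation}
It remains to follow the level curve of $M$ through $(0,0)$.

\step{Step 2. The slope of the level curves.}
Up to an additive constant, $M(t,s)$ equals $\int\omega(t,x)W(x-s\eone)\,dx$. Differentiating in $s$, and testing the Euler equation against $W(\cdot-s\eone)$, we obtain
\[
-\pa_sM=D[w]:=\int_{\RR^2}w\,\pa_1W,\qquad
\pa_tM=N[w]:=\int_{\RR^2}w\,u[w]\cdot\na W .
\]
Here $D$ is a bounded linear form on $Y$, and $N$ is a bounded quadratic form on $Y$ by \eqref{energy}. Both derivatives are therefore continuous, and $M$ is of class $C^1$.

Since $\pa_1W=x_2$ on $B$ and $\operatorname{div}(\wl b)=0$,
\[
D[\wl]=2I[\wl]=2\pi,\qquad N[\wl]-D[\wl]=\int_{\RR^2}\wl\,b\cdot\na W=0 .
\]
On $U$ we have $\|w-\wl\|_Y\le C(\dd[h]^{1/2}+\ep)$ by \eqref{Yd}. If $\delta$ and $\delta_1$ are small, it follows that $D[w]\ge\pi$ on $U$. Thus $V:=N[w]/D[w]$ is continuous on $U$, and
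\begin{equation}\label{slope}
|V(t,s)-1|\le C\big(\dd[h(t,s)]^{1/2}+\ep\big),\qquad(t,s)\in U .
\end{equation}

\step{Step 3. Conclusion.}
With $\delta$ now fixed, decrease $\delta_1$ so that $C_{\rm stab}\delta_1<\delta$ and, by \eqref{initial}, $(0,0)\in U$. By Peano's theorem, the problem
\[
\beta'(t)=V(t,\beta(t)),\qquad\beta(0)=0,
\]
has a non-extendable $C^1$ solution on some interval $[0,t_*)$, with graph in $U$. Along it, $\frac{d}{dt}M(t,\beta(t))=N-DV=0$. Hence \eqref{trap} and \eqref{slope} give
\[
\dd[h(t,\beta(t))]\le C_{\rm stab}\,\ep^2,\qquad|\beta'(t)-1|\le C_2\,\ep\qquad\text{for }0\le t<t_* .
\]
If $t_*$ were finite, $(t,\beta(t))$ would have a limit as $t\to t_*$ by the second bound. This limit would lie in $U$ by the first bound, and the solution could be extended. So $t_*=\infty$, which proves \eqref{stab} and \eqref{param}.
\end{proof}

\begin{remark}[The weight must move with the dipole]\label{frame}
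Suppose that the left side of \eqref{stab} could be replaced by $\dd[\omega(t)-(1+\alpha(t))\wl(\cdot-\beta(t)\eone)]$, with $\rho$ centered at the origin and $\alpha(t)$ bounded as in \eqref{param}. The profile $\omega^\ep(x):=\wl(x/(1-\ep))$ travels with speed $1-\ep$ and has $\dd[\omega^\ep-\wl]=O(\ep^2)$. The $L^2$ part of the estimate forces $s:=\beta(t)-(1-\ep)t=O(\ep)$. For large $t$ both dipoles then lie in $\{r>2\}$, where $|\rho|\ge\frac34|x_2|$, so that
\[
\big\|x_2\big(\omega^\ep-(1+\alpha)\wl(\cdot-s\eone)\big)\big\|_1=O(\ep^2)\qquad\text{with }\alpha,s=O(\ep).
\]
Dividing by $\ep$ and letting $\ep\to0$ along a subsequence gives $x\cdot\na\wl\in\spn\{\wl,\pa_1\wl\}$. By parity in $x_1$, the function $x\cdot\na\wl$ would be a multiple of $\wl$. This is impossible, since $\wl$ is not homogeneous.
\end{remark}

\end{document}
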